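# A short proof of the structure theorem for homotopy-marked stable handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramadas, Silversmith, Vogtmann and Winarski proved that the moduli space of homotopy-marked stable complex handlebodies is a simply connected complex manifold with simple normal crossings boundary, and that its boundary complex is the simplicial completion of Outer space. We give a short proof for every genus and every number of labelled points. It uses no hyperbolic thin parts, no nerve theorem, and no connectivity theorem for the disc complex. It also does not use the contractibility of Outer space.

## 1. Introduction

### 1.1 The objects

Fix $g,n\ge0$ with $2g-2+n>0$. Let $V$ be an oriented handlebody of genus $g$, with labelled points $x_1,\dots,x_n$ on $S=\partial V$. Maps, homotopies ($\simeq$) and isotopies preserve labelled points unless we say otherwise. Homeomorphisms of handlebodies preserve orientation.

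A *multidisc* is a possibly empty system of disjoint properly embedded discs whose boundaries are essential and pairwise non-isotopic in $S\setminus\{x_1,\dots,x_n\}$. Isotopy classes of nonempty multidiscs are the simplices of the *disc complex* $\mathcal D$. A multidisc is *pure* if it cuts $V$ into balls. Every multidisc lies in a pure one. We use freely the standard facts that a multidisc is determined up to isotopy by its boundary, that isotopies of $S$ extend to $V$, and that the mapping class group $\mathrm{Mod}(V)$ embeds in $\mathrm{Mod}(S)$ [He].

Let $A=A_{g,n}$ be the group of homotopy classes of self homotopy equivalences of $V$. Let $\mathrm{Tw}\trianglelefteq\mathrm{Mod}(V)$ be generated by the Dehn twists $t_\delta$ about essential discs. The twist $t_\delta$ is supported in a ball $\delta\times[0,1]$, so it is homotopic to the identity.

A *stable complex handlebody* $Y$ is obtained from finitely many handlebodies by identifying pairs of boundary points. It comes with the structure of a stable $n$-pointed genus $g$ curve on its oriented boundary. Isomorphisms are homeomorphisms that are holomorphic on the boundary. Let $\overline{\mathcal{MH}}$ be the set of isomorphism classes of such $Y$. Let $\overline{h\mathcal T}$ be the set of isomorphism classes of pairs $(Y,\eta)$, where $\eta:V\to Y$ is a homotopy class of homotopy equivalences.

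Let $\mathcal T$ be the Teichmüller space of $S$. The augmented Teichmüller space $\overline{\mathcal T}=\bigsqcup_\Gamma\mathcal T_\Gamma$ parametrizes stable curves $C$ marked, up to isotopy, by a map $S\to C$ that pinches a multicurve $\Gamma$ to the nodes. For a multidisc $\Delta$, write $\mathcal T_\Delta=\mathcal T_{\partial\Delta}$. Put
$$\overline{\mathcal T}(V)=\bigsqcup_\Delta\mathcal T_\Delta\subset\overline{\mathcal T},\qquad X=\overline{\mathcal T}(V)/\mathrm{Tw},\qquad X^\circ=\mathcal T/\mathrm{Tw}.$$

A *graph* is finite and connected, has labelled leaves, and has all other vertices of valence at least 3. Leaves do not count as edges. The rose $R_{g,n}$ has $g$ petals and $n$ leaves at a single vertex. A point of $CV^*_{g,n}$, the simplicial completion of Outer space [CV, Ha], is given by a graph $G$, a homotopy class of homotopy equivalences $r:V\to G$, and nonnegative edge lengths of sum 1. These data are taken up to isomorphism and collapse of non-loop edges of length zero.

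The *boundary complex* of a simple normal crossings divisor has one $(k-1)$-simplex for each connected stratum of codimension $k$. The vertices of this simplex are the $k$ branches through the stratum, and its faces are the strata reached by leaving some of them.

### 1.2 The theorem

**Theorem** ([RSVW]).

1. $X$ is a complex manifold of dimension $3g-3+n$, étale over $\overline{\mathcal M}_{g,n}$, and $X\setminus X^\circ$ is a simple normal crossings divisor. Each $\mathcal T_\Delta$ is a holomorphic covering space of a stratum.
2. $X$ is simply connected.
3. The sequence $1\to\mathrm{Tw}\to\mathrm{Mod}(V)\to A\to1$ is exact. There are natural bijections $X\cong\overline{h\mathcal T}$ and $X/A\cong\overline{\mathcal{MH}}$, under which $X^\circ$ corresponds to the handlebodies without nodes.
4. The boundary complex of $X^\circ\subset X$ is $\mathcal D/\mathrm{Tw}$. It is canonically and $A$-equivariantly isomorphic to $CV^*_{g,n}$.
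5. $A$ acts on $X$ properly discontinuously by biholomorphisms. The complex orbifold $\overline{\mathcal{MH}}$ is étale over $\overline{\mathcal M}_{g,n}$ and has normal crossings boundary. Its boundary complex is the link of $\mathcal M^{\rm trop}_{g,n}$.

These are Theorems A–E and Corollary F of [RSVW], where $\overline{h\mathcal T}$ is topologized through the bijection in (3). "Étale" means locally biholomorphic in orbifold charts.

### 1.3 Previous work and what is new

For $n=0$, $X$ is the extended Schottky space, which Gerritzen and Herrlich showed to be a complex manifold [GH]. Herrlich and Schmithüsen rederived this from augmented Teichmüller space [HS]. The exact sequence for $n\le1$ is due to Luft [Lu]. The only proof of the full theorem that I know is in [RSVW].

The statement is theirs. What is new is the proof, which simplifies each of the three main steps.

* **Simple connectivity.** The proof in [RSVW, §10] is an induction on $(g,n)$ using van Kampen's theorem and the nerve theorem. It needs Mondello's grafting theorem, the CAT(0) geometry of $\overline{\mathcal T}$, the contractibility of $\mathcal D$ and of $CV^*_{g,n}$, the simple connectivity of $\overline{\mathcal M}_{0,n}$, and part (4). Here it takes one paragraph and uses none of these.
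* **Smoothness and simple normal crossings.** In [RSVW, §§12–13] these rest on an explicit comparison of orbifold charts, Otal's theorem that $\mathrm{Tw}$ is torsion-free, and part (4). Here they follow from two elementary lemmas and the Riemann extension theorem.
* **The boundary complex.** The proof in [RSVW, §9] uses connectivity of the pure disc complex. It treats the pure locus first and then extends by a lifting lemma. Here both sides are identified at once with the set of splittings of the homotopy type of $V$.

Several ideas are borrowed. That elements with fixed points die in the fundamental group of a quotient is Armstrong's principle [Ar]; compare [BP] for moduli of curves. Lemma 1 uses the familiar description of a splitting by a partition of ends. Lemma 2 adapts the classical proof that automorphisms of a curve act faithfully on homology. The realization of Nielsen moves by homeomorphisms goes back to Zieschang, McMillan and Griffiths. Lemma 4 is a shortened form of the induction in [RSVW, §4].

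## 2. Classical inputs

Besides textbook topology and complex analysis, we use four results. The first is the standard local description of augmented Teichmüller space. See [HK], especially §§2 and 10, and [ACG, Chapters X, XI and XV].

**(T)** The complex manifold $\mathcal T$ is simply connected, and $\mathrm{Mod}(S)$ acts on it properly discontinuously by biholomorphisms. Each $\mathcal T_\Gamma$ is a nonempty connected complex manifold. The space $\overline{\mathcal T}$ is second countable, and $\overline{\mathcal T}/\mathrm{Mod}(S)$ is the Hausdorff space underlying $\overline{\mathcal M}_{g,n}$.

Let $x\in\mathcal T_\Gamma$ have stable curve $C$, where $\Gamma=\{\gamma_1,\dots,\gamma_k\}$. Let $\mathrm{Tw}_\Gamma$ be generated by the twists about the $\gamma_i$.

* **(T1)** A mapping class fixing $x$ preserves $\Gamma$ and induces, up to isotopy, an automorphism of $C$. This homomorphism from the stabilizer of $x$ to the finite group $\mathrm{Aut}(C)$ has kernel $\mathrm{Tw}_\Gamma$.
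* **(T2)** There is a $\mathrm{Tw}_\Gamma$-invariant open neighbourhood $U$ of $x$, in which only curves of $\Gamma$ are pinched, such that $hU\cap U\ne\emptyset$ implies $hx=x$ for $h\in\mathrm{Mod}(S)$.
* **(T3)** One can choose $U$ so that $U/\mathrm{Tw}_\Gamma$ is a polydisc $B\subset\mathbb C^{3g-3+n}$, the base of a Kuranishi family of $C$. In particular $B\to\overline{\mathcal M}_{g,n}$ is étale. The map $U\to B$ is holomorphic on each stratum. The curve $\gamma_i$ is pinched exactly along $z_i=0$, and the monodromy around this hyperplane is the Dehn twist about $\gamma_i$.

**(N)** (Nielsen [Ni].) The group $\mathrm{Aut}(F_g)$ is generated by permutations of a basis $b_1,\dots,b_g$, inversions of a basis element, and the maps $b_i\mapsto b_jb_i$ for $i\neq j$.

**(B)** (Birman; see [FM, §4.2].) Suppose $n\geq1$ and $2g-2+(n-1)>0$. The kernel of the map on $\mathrm{Mod}(S)$ that forgets $x_n$ is the image of the point-pushing homomorphism from $\pi_1(S\setminus\{x_1,\dots,x_{n-1}\},x_n)$. The push along a simple loop is a product of opposite twists about its two parallel copies.

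**(L)** (Luft [Lu].) For $n=0$ and $g\ge2$, the kernel of $\mathrm{Mod}(V)\to\mathrm{Out}(F_g)$ is $\mathrm{Tw}$.

The results (T), (B) and (L) are also inputs to [RSVW]. Parts (1) and (2) need only (T), which does not involve handlebodies. We use no result proved in [RSVW].

## 3. Two rigidity lemmas

**Lemma 1.** Let $\delta,\delta'$ belong to a multidisc $\Delta$. Let $h\simeq\mathrm{id}$ be a homeomorphism of $V$ with $h(\delta)=\delta'$. Then $\delta=\delta'$, and $h$ preserves the two sides of $\delta$.

*Proof.* Enlarge $\Delta$ to be pure. The universal cover $\widetilde V$ is then a tree of compact balls, glued along lifted discs. Call the lifted discs and lifted labelled points on a ball its *exits*. Each ball has at least three exits, because the discs of $\Delta$ are essential and pairwise non-isotopic.

Let $E$ consist of the ends of $\widetilde V$ and the lifted labelled points. Each lifted disc cuts $\widetilde V$ into two *halves*. We claim that a half is determined by the elements of $E$ that it contains. Suppose that $H\not\subset H'$ are halves, and choose a ball in $H$ but not in $H'$. At most two of its exits lead towards the discs bounding $H$ and $H'$. Take a third exit and continue without backtracking. We reach a labelled point or tend to an end, and this element of $E$ lies in $H$ but not in $H'$. This proves the claim.

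Lift the homotopy from $\mathrm{id}$ to $h$. The resulting lift $\tilde h$ fixes the lifted labelled points. It moves points a bounded distance, so it also fixes every end. If $H$ is a half bounded by a lift of $\delta$, then $\tilde hH$ is a half bounded by a lift of $\delta'$, and it contains the same elements of $E$. Hence $\tilde hH=H$, which gives both assertions. ∎

**Lemma 2.** The stabilizer in $\mathrm{Tw}$ of a point $x\in\mathcal T_\Delta$ is $\mathrm{Tw}_{\partial\Delta}$.

*Proof.* Let $h\in\mathrm{Tw}$ fix $x$, and let $\alpha$ be the induced automorphism of the stable curve $C$. By (T1), we must show that $\alpha=\mathrm{id}$. By Lemma 1, $\alpha$ fixes each branch at each node. So it preserves each component $C_v$ of the normalization, and fixes the $n_v$ special points of $C_v$.

The subspace $L=\ker(H_1(S;\mathbb Q)\to H_1(V;\mathbb Q))$ is isotropic, since it is spanned by $g$ disjoint meridians. A twist $t_\delta$ acts by $u\mapsto u\pm\langle u,m\rangle m$, where $m=[\partial\delta]\in L$. It therefore acts trivially on $L$ and on $H_1(S;\mathbb Q)/L$. The same holds for $h$, so $h$ is unipotent on $H_1(S;\mathbb Q)$.

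Thus $\alpha$ is unipotent on the quotient $H_1(C;\mathbb Q)$. Having finite order, it acts trivially there, and hence on each subspace $H_1(C_v;\mathbb Q)$.

Suppose $\alpha|_{C_v}\ne\mathrm{id}$. Its fixed points are then isolated and of index 1. By the Lefschetz formula their number is $2-2g_v$, where $g_v$ is the genus of $C_v$. So $n_v\le2-2g_v$, contradicting stability. ∎

## 4. Proof of (1) and (2)

**Separation.** For any $G\le\mathrm{Mod}(V)$, the space $\overline{\mathcal T}(V)/G$ is Hausdorff. Indeed, let $x,y$ lie in different $G$-orbits. If they have different images in $\overline{\mathcal M}_{g,n}$, separate them there. Otherwise $y=hx$ with $h\in\mathrm{Mod}(S)$. Take $U\ni x$ as in (T2). If $GU$ met $GhU$, then $f^{-1}h$ would fix $x$ for some $f\in G$, giving $y=fx$. So these two open sets separate the orbits. The quotient is also second countable, since the quotient map is open.

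**Charts.** By Lemma 2 with $\Delta=\emptyset$, the group $\mathrm{Tw}$ acts freely on $\mathcal T$. So $X^\circ$ is a complex manifold with universal cover $\mathcal T$ and fundamental group $\mathrm{Tw}$.

Now let $x\in\mathcal T_\Delta$ with $\Delta=\{\delta_1,\dots,\delta_k\}$, and take $U$ as in (T3). Then $U\subset\overline{\mathcal T}(V)$. By (T2) and Lemma 2, an element $h\in\mathrm{Tw}$ with $hU\cap U\neq\emptyset$ lies in $\mathrm{Tw}_{\partial\Delta}$. Hence
$$B=U/\mathrm{Tw}_{\partial\Delta}\longrightarrow X$$
is an open embedding. Away from $z_1\cdots z_k=0$, it is a biholomorphism onto an open subset of $X^\circ$.

The transition maps between these charts are therefore continuous, and holomorphic off a hypersurface. By the Riemann extension theorem they are holomorphic. So $X$ is a complex manifold, and it is étale over $\overline{\mathcal M}_{g,n}$ by (T3). The same extension argument shows that this is the only complex manifold structure on $X$ extending that of $X^\circ$. In particular it agrees with the one in [RSVW].

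**The boundary.** For each $\mathrm{Tw}$-orbit $o$ of essential discs, let $D_o\subset X$ be the locus where a disc in $o$ is pinched. These countably many sets cover $X\setminus X^\circ$. In the chart above, $D_o$ is the union of the hyperplanes $z_i=0$ with $\delta_i\in o$. By Lemma 1 there is at most one such $i$. So the $D_o$ are smooth closed hypersurfaces, and they cross normally.

The set $U\cap\mathcal T_\Delta$ maps biholomorphically onto $\{z_1=\dots=z_k=0\}$, and its $\mathrm{Tw}$-translates are equal or disjoint. Thus $\mathcal T_\Delta$ is a holomorphic covering space of its image $X_\Delta$. This proves (1).

Each $X_\Delta$ is connected, and is open in the locus where exactly $k$ branches meet. So the $X_\Delta$ are the strata, one for each $\mathrm{Tw}$-orbit of multidiscs. Leaving the branch $z_i=0$ leads from $X_\Delta$ to $X_{\Delta\setminus\{\delta_i\}}$. Hence the boundary complex is $\mathcal D/\mathrm{Tw}$, which is the first assertion of (4).

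**Simple connectivity.** The complement of the connected set $X^\circ$ is a divisor in the manifold $X$. So $X$ is connected and, by general position,
$$\mathrm{Tw}=\pi_1(X^\circ)\longrightarrow\pi_1(X)$$
is onto. Let $\delta$ be an essential disc, and take a chart $B$ at a point of $\mathcal T_{\{\delta\}}$. By (T3), a small loop around $z_1=0$ represents the conjugacy class of $t_\delta^{\pm1}$. This loop is contractible in the polydisc $B$. So every generator $t_\delta$ maps to the identity, and $\pi_1(X)=1$. This proves (2). ∎

## 5. Proof of (3)

**Lemma 3.** The following hold for every $(g,n)$ with $2g-2+n>0$.

(a) A homotopy equivalence between $n$-pointed handlebodies of genus $g$ is homotopic to a homeomorphism.

(b) A homotopy equivalence between graphs of rank $g$ with $n$ leaves is homotopic to a composite of isomorphisms, collapses of non-loop edges, and homotopy inverses of such collapses.

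*Proof.* Each such handlebody is homeomorphic to a ball with $g$ handles, which is a thickening of $R_{g,n}$. Each such graph collapses to $R_{g,n}$. So it suffices to treat generators of the group of self homotopy equivalences of $R_{g,n}$.

For $n=0$ this group is $\mathrm{Out}(F_g)$. For $n\ge1$, an element is determined by an automorphism of $\pi_1(R_{g,n},x_1)$ and by the homotopy classes of the images of the direct paths from $x_1$ to $x_2,\dots,x_n$. Sliding the $i$th leaf around petals, for $i\geq2$, changes the $i$th path arbitrarily and changes nothing else. By (N), the group is therefore generated by:

* permutations and inversions of petals;
* slides, around a petal $p$, of an end of another petal or of a leaf other than the first.

(a) Realize the first kind by moving the feet of the handles over the boundary sphere of the ball. Realize a slide by dragging the corresponding foot or labelled point once over the handle $p$ and back to its place. These homeomorphisms preserve orientation.

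(b) Generators of the first kind are isomorphisms. For a slide, move the sliding half-edge and one end of $p$ to a new vertex, joined to the old one by a new edge $e$. Collapsing $p$ instead of $e$ performs the slide. The two vertices have valences $3$ and $2g+n-1$. The latter is at least 3 whenever one of the listed slides exists. ∎

**Lemma 4.** The sequence $1\to\mathrm{Tw}\to\mathrm{Mod}(V)\to A\to1$ is exact.

*Proof.* Surjectivity is Lemma 3(a), and $\mathrm{Tw}$ lies in the kernel. Let $h\in\mathrm{Mod}(V)$ be homotopic to the identity. We show that $h\in\mathrm{Tw}$ by induction on $n$.

For $g\ge2$ the base case is (L). For $(g,n)=(0,3)$ the mapping class group is trivial. For $(g,n)=(1,1)$, the element $h\in\mathrm{SL}_2(\mathbb Z)$ preserves the meridian class up to sign, so $h=\pm t_\delta^k$. The sign is $+$ because $h$ acts trivially on $H_1(V)$.

For the inductive step, forget $x_n$. Then $h$ becomes a product of twists about discs, and we may choose these discs to miss $x_n$. After multiplying $h$ by an element of $\mathrm{Tw}$, we may assume by (B) that $h$ is the push along some
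$$\gamma\in\pi:=\pi_1(S\setminus\{x_1,\dots,x_{n-1}\},x_n).$$

The loop $\gamma$ is trivial in $\pi_1(V)$. If $n\ge2$, this is because $h$ sends a path $c$ from $x_1$ to $x_n$ to $c\gamma^{\pm1}$. If $n=1$, then $g\ge2$, and $h$ acts on the centreless group $\pi_1(V,x_1)$ as conjugation by $\gamma^{\pm1}$.

Choose standard simple generators $a_i,b_i,c_j$ of $\pi$. Here the $a_i$ are meridians, the $c_j$ encircle the punctures, and the $b_i$ map to a basis of $\pi_1(V)$. Then $\gamma$ lies in the normal closure of the $a_i$ and $c_j$. The parallel copies of these loops bound discs in $V$, so by (B) their pushes lie in $\mathrm{Tw}$. (Twists about inessential copies are trivial.) Every push lies in $\mathrm{Mod}(V)$, and $\mathrm{Tw}$ is normal there. Hence $h\in\mathrm{Tw}$. ∎

A *piece* is a finite CW complex with $m$ distinct distinguished vertices that is homotopy equivalent, relative to them, to some $R_{k,m}$ with $2k-2+m>0$. A *nodal space* is made from finitely many pieces by identifying some distinguished points in pairs, forming the *nodes*, and labelling the rest $x_1,\dots,x_n$. We require it to be connected with first Betti number $g$. The pieces are part of the data.

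A *nodal handlebody* is a nodal space whose pieces are oriented handlebodies with distinguished points on the boundary. An example is $V/\Delta$, obtained by crushing each disc of $\Delta$ to a point. A *pinching* of $\Delta$ is a map $\sigma:V\to Y$ to a nodal handlebody that induces a homeomorphism $V/\Delta\to Y$. It is a homotopy equivalence. Two pinchings are *isotopic* if they differ by isotopies of $V$ and $Y$.

**Lemma 5.** Let $Y$ be a nodal handlebody.

(a) There is a pinching $V\to Y$, and every homotopy equivalence $V\to Y$ is homotopic to one.

(b) Let $\sigma,\sigma':V\to Y$ be pinchings. There is a homeomorphism $h$ of $V$, taking $\sigma^{-1}(y)$ to $\sigma'^{-1}(y)$ for each node $y$, such that $\sigma'h$ is isotopic to $\sigma$. Moreover, $\sigma\simeq\sigma'$ if and only if $h\in\mathrm{Tw}$.

*Proof.* (a) A node has a neighbourhood consisting of two half-balls. Replacing each such neighbourhood by a 1-handle gives a handlebody of genus $g$, and hence a pinching. By Lemma 3(a), precomposing it with homeomorphisms of $V$ gives every homotopy class of homotopy equivalences.

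(b) Choose product neighbourhoods of the pinched discs of $\sigma$ and of $\sigma'$. Their images are regular neighbourhoods of the nodes, which we may make equal by an isotopy of $Y$. Outside these 1-handles, put $h=\sigma'^{-1}\sigma$. Since $h$ preserves orientation, it extends over the 1-handles, taking central discs to central discs. Now $\sigma'h$ and $\sigma$ differ by a homeomorphism of $Y$ supported in the half-balls. This is isotopic to the identity by the Alexander trick.

Finally, $\sigma'$ is a homotopy equivalence, so $\sigma'h\simeq\sigma'$ exactly when $h\simeq\mathrm{id}$. By Lemma 4 this means $h\in\mathrm{Tw}$. ∎

A point of $\mathcal T_\Delta$ makes $\partial(V/\Delta)$ a stable curve. Conversely, a pinching onto a stable complex handlebody restricts to a marking of its boundary. Multidiscs are determined by their boundaries, and isotopies extend inwards. So $\overline{\mathcal T}(V)$ is the set of stable complex handlebodies $Y$ with a pinching $V\to Y$, up to isomorphism and isotopy.

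This gives maps from $\overline{\mathcal T}(V)$ to $\overline{h\mathcal T}$ and to $\overline{\mathcal{MH}}$. By Lemma 5(a), both are onto. By Lemma 5(b), their fibres are the orbits of $\mathrm{Tw}$ and of $\mathrm{Mod}(V)$ respectively. Together with Lemma 4, this proves (3). ∎

## 6. Proof of (4)

It remains to identify $\mathcal D/\mathrm{Tw}$ with $CV^*_{g,n}$.

A *piecewise equivalence* of nodal spaces is a map induced by a bijection of pieces together with homotopy equivalences between corresponding pieces. These must be bijective on distinguished points and must respect the pairings and labels. Homotopies of pieces relative to their distinguished points glue together. So a piecewise equivalence has a homotopy inverse that is again a piecewise equivalence.

A *splitting* is a homotopy equivalence $\eta:V\to N$ to a nodal space, together with positive weights of sum 1 on the nodes. Two splittings are equivalent if $f\eta\simeq\eta'$ for a weight-preserving piecewise equivalence $f$. Let $\mathcal S$ be the set of equivalence classes. There are natural maps
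$$\mathcal D/\mathrm{Tw}\ \xrightarrow{\ a\ }\ \mathcal S\ \xleftarrow{\ b\ }\ CV^*_{g,n}.$$

The map $a$ sends a weighted multidisc $\Delta$ to the quotient map $\sigma_\Delta:V\to V/\Delta$. It is well defined: an element $h\in\mathrm{Tw}$ induces a homeomorphism $f:V/\Delta\to V/h\Delta$ with $f\sigma_\Delta=\sigma_{h\Delta}h\simeq\sigma_{h\Delta}$.

The map $b$ regards a marked graph as a nodal space. The nodes are the midpoints of the edges of positive length, weighted by those lengths. The pieces are the graphs obtained by cutting at these midpoints, so their edges are the edges of length zero. The map is well defined because collapsing a non-loop edge of length zero is a piecewise equivalence.

**The map $a$ is bijective.** Given a splitting, replace each piece by a handlebody and apply Lemma 5(a). This proves surjectivity.

Suppose that $f\sigma_\Delta\simeq\sigma_{\Delta'}$ for a weight-preserving piecewise equivalence $f$. By Lemma 3(a), applied to each piece, we may take $f$ to be a homeomorphism. Then $f\sigma_\Delta$ and $\sigma_{\Delta'}$ are homotopic pinchings. Lemma 5(b) gives an element of $\mathrm{Tw}$ carrying $\Delta$ to $\Delta'$ and preserving weights.

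**The map $b$ is bijective.** Given a splitting, replace each piece by a rose. The two leaves at each node join to form an edge, whose length we take to be the weight of the node. Give the petals length zero. This proves surjectivity.

Suppose that two marked graphs differ by a weight-preserving piecewise equivalence. Apply Lemma 3(b) to one piece at a time. This joins the two marked graphs by isomorphisms, collapses of non-loop edges of length zero, and inverses of such collapses. So they are the same point of $CV^*_{g,n}$.

**Simplices correspond.** Let $\Delta$ be pure, with dual graph $G$. Let $r:V\to G$ be the dual graph map, which sends each disc to the midpoint of its edge. Let $\ell$ be nonnegative weights of sum 1 on $\Delta$, with support $\Delta_0$. Then $r$ induces a piecewise equivalence from $V/\Delta_0$ to $G$, the nodes of $G$ being the midpoints of the edges dual to $\Delta_0$. Hence
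$$b^{-1}a(\Delta,\ell)=(G,r,\ell).$$

So $b^{-1}a$ takes the closed simplex of $\Delta$ onto that of $(G,r)$, and is the identity in barycentric coordinates. Every simplex of $\mathcal D$ is a face of a pure one. The bijection $b^{-1}a$ is therefore an isomorphism of complexes. It is $A$-equivariant, because all the actions are by change of marking. This proves (4). ∎

## 7. Proof of (5)

The group $A=\mathrm{Mod}(V)/\mathrm{Tw}$ acts on $X$ by homeomorphisms. These are holomorphic on $X^\circ$, and hence on $X$ by Riemann extension.

Let $B$ be the chart at $x\in\mathcal T_\Delta$, and let $C$ be the stable curve of $x$. By (T2), an element of $A$ that does not move $B$ off itself is represented by a mapping class fixing $x$. By (T1) and Lemma 2, these elements form the finite group
$$\mathrm{Stab}_{\mathrm{Mod}(V)}(x)/\mathrm{Tw}_{\partial\Delta}\ \le\ \mathrm{Aut}(C).$$
Since $X/A$ is Hausdorff by §4, the action is properly discontinuous.

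Thus $\overline{\mathcal{MH}}=X/A$ is a complex orbifold covered by $X$. By (1), it has normal crossings boundary and is étale over $\overline{\mathcal M}_{g,n}$. By (4), its boundary complex is $CV^*_{g,n}/A=\mathcal S/A$.

Dividing $\mathcal S$ by $A$ forgets the marking. What remains of a splitting is its dual graph, with the genera of the pieces at the vertices and the weights of the nodes as edge lengths. This is exactly a stable tropical curve of total length 1. So the boundary complex is the link of $\mathcal M_{g,n}^{\rm trop}$, and the theorem is proved. ∎
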